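\documentclass[11pt, a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\SSp}{\mathit{SSp}\,}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\q}{\,\tilde{/}\,}
\newcommand{\qq}{\,\tilde{\tilde{/}}\,}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fn}{\mathfrak{n}}

\title[Quotient sheaves over an arbitrary base]
{Quotient sheaves by flat group superschemes over an arbitrary base}
\author{Claude}
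\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a flat group superscheme $H$, locally of finite presentation over an arbitrary base,
act freely on a superscheme $X$. We prove that the quotient sheaf $X \q H$ is a superscheme
if and only if the corresponding purely even quotient is a scheme. In particular, quotients
$G \q H$ by closed flat supersubgroups exist over every locally Noetherian base of dimension
at most one. For the proof we establish Artin's theorem on flat groupoids in the super context.
Examples show that neither hypothesis on $H$ can be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the existence of quotients in algebraic supergeometry. Superschemes
are viewed as functors on superrings, and a \emph{sheaf} is a sheaf for the fppf topology.
For a functor $X$, we write $X_{res}$ for its restriction to ordinary commutative rings. If a
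group superscheme $H$ acts freely on $X$, then $X \q H$ is the sheafification of the functor of orbits.

Masuoka and Zubkov \cite[Theorem 0.1]{mz1} proved that $G \q H$ is a Noetherian superscheme when
$G$ is an affine algebraic supergroup over a field of characteristic $\neq 2$ and $H$ is a closed
supersubgroup. They also proved that $(G \q H)_{res} = G_{res} \q H_{res}$, and that $G \q H$ is
affine exactly when this scheme is. Masuoka and Takahashi \cite{mt} described the structure sheaf
of $G \q H$, and the affinity of $G$ was removed in \cite[Theorem 14.1]{mz2}. For general free
actions, the closest result known to us is the second main theorem of Masuoka, Oe and Takahashi
\cite{mot}. It says that $X \q H$ is a superscheme if $X_{res} \q H_{res}$ is a scheme, provided that
the base is a field of characteristic $\neq 2$, that $H$ is affine algebraic, that $X$ is locally
Noetherian, and that both $H$ and $X$ are smooth. Finite supergroups acting on affine superschemes
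are treated in \cite{zu}, and actions of $\bA^{0|n}$ in \cite{mo}. In another direction, which
we do not pursue, Coulembier and Sherman \cite{cs} construct $G/H$ for affine algebraic groups in
certain tensor categories over an algebraically closed field.

These results suggest three questions.
\begin{itemize}
\item[(Q1)] Does the existence of $X \q H$ reduce to that of $X_{res} \q H_{res}$ over any base,
with no smoothness, affinity or Noetherian assumption?
\item[(Q2)] Is the quotient by a flat groupoid, locally of finite presentation, always algebraic?
\item[(Q3)] Can the flatness or the finiteness of $H$ be dispensed with?
\end{itemize}
Our main theorem settles (Q1). We abbreviate ``locally of finite presentation'' to l.f.p.

\begin{theorem}\label{main}
Let $S$ be a superscheme, and let $H$ be a flat l.f.p.\ group superscheme over $S$ which acts
freely on an $S$-superscheme $X$.

1. $H_{res}$ is flat over $S_{res}$, the sheaf $X \q H$ is an algebraic superspace, and
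$$(X \q H)_{res} = X_{res} \q H_{res}.$$

2. $X \q H$ is a superscheme (resp., an affine superscheme) if and only if
$X_{res} \q H_{res}$ is a scheme (resp., an affine scheme).
\end{theorem}

Nothing is assumed about $S$ or $X$, and $2$ need not be invertible. The theorem carries
classical existence theorems for such quotients over to the super context. From Anantharaman's
theorem \cite{an} we get the following. When $S$ is the spectrum of a field, it contains the
existence theorems of \cite{mz1} and \cite{mz2}.

\begin{corollary}\label{dimone}
Let $S$ be a locally Noetherian superscheme whose underlying space has dimension $\leq 1$.
Let $G$ be a group superscheme locally of finite type over $S$, and let $H$ be a closed
supersubgroup, flat over $S$. Then $G \q H$ is a superscheme locally of finite type over $S$.
It is Noetherian if $G$ is.
\end{corollary}

The bound on the dimension is optimal, by Raynaud's purely even example \cite[X.14]{ra}.

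For schemes, (Q2) is answered by a theorem of Artin \cite[Theorem 6.1]{ar}. Bruzzo and
Hern\'andez Ruip\'erez \cite{bh} treat quotients by smooth supergroups, and in their introduction
they record the super analogue of Artin's theorem as not yet available. We prove it, as
the first step towards Theorem \ref{main}.

\begin{theorem}\label{artin}
Let $s, t : R \rightrightarrows X$ be a groupoid in algebraic superspaces, with $s$ and $t$
flat and l.f.p.

1. If $R$ is an equivalence relation, then the quotient sheaf is an algebraic superspace.
It is a superscheme if and only if its restriction to ordinary rings is a scheme.

2. In general, the fppf quotient stack $[X/R]$ is an algebraic superstack. That is, its diagonal
is representable by algebraic superspaces, and it receives a smooth surjective morphism from a
superscheme.
\end{theorem}

The answer to (Q3) is negative. In particular, over every field of characteristic zero there are affine
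supergroups $H \subseteq G$, not of finite type, whose purely even quotient is an affine scheme
while their quotient is not a superscheme; see Proposition \ref{infinite}.

To prove Theorem \ref{artin} we use Artin's idea of parametrizing finite quasi-sections of a flat
morphism; compare \cite[10.1]{lm} and To\"en \cite{to}. Theorem \ref{main} needs a second
ingredient, which has no classical counterpart. Passing to $X_{res}$ does not preserve flatness,
so there is no formal reason for it to commute with quotients. We show that it does preserve
flatness for groups and their torsors.

Sections \ref{sec-prelim} and \ref{sec-spaces} contain preliminaries on \'etale morphisms and
algebraic superspaces. Section \ref{sec-quasi} studies quasi-sections, and Section \ref{sec-artin}
proves Theorem \ref{artin}. Section \ref{sec-even} gives the flatness result just mentioned.
Theorem \ref{main} and Corollary \ref{dimone} are proved in Section \ref{sec-main}.
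Section \ref{sec-examples} answers (Q3).

\section{Smooth and \'etale morphisms}\label{sec-prelim}

A \emph{superring} $A = A_0 \oplus A_1$ is supercommutative and satisfies $a^2 = 0$ for
$a \in A_1$; the last condition is automatic if $2$ is invertible. It represents the affine
superscheme $\SSp A$. Set $\overline{A} = A/AA_1$. Any finitely many elements of $AA_1$
generate a nilpotent ideal.

We identify superschemes with the corresponding ringed superspaces, as in
\cite[Theorem 5.14]{mz1}, and we regard schemes as purely even superschemes. A superscheme $X$
determines two schemes with the same underlying space. One is $X_{res}$, which is locally
$\Spec \overline{A}$. The other is $X_0$, which is locally $\Spec A_0$. The morphism
$X_{res} \to X_0$ is a \emph{thickening}, that is, a surjective closed immersion.

We use freely Nakayama's Lemma and faithfully flat descent of supermodules, whose usual proofs
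apply. In particular, superschemes are sheaves for all faithfully flat coverings, and being flat,
l.f.p.\ or affine is fppf local on the target. Set-theoretic conventions are those of \cite{st}.

\begin{lemma}\label{evenpart}
(cf.\ \cite[Lemma 8.3]{mz1})
Let $A$ be a finitely presented superalgebra over an ordinary ring $B$. Then $A_0$ is a finitely
presented $B$-algebra and $A_1$ is a finitely presented $A_0$-module. If $A$ is (faithfully) flat
over $B$, so is $A_0$. Consequently, every flat l.f.p.\ morphism $X \to T$ of superschemes is open.
\end{lemma}

\begin{proof}
The first claim is clear if $B$ is Noetherian. In general $A$ is defined over a Noetherian subring
of $B$, and even base extension respects the grading. The second claim holds since $A_0$ is a direct
summand of $A$ with the same spectrum. For the last, apply the classical result to
$(X \times_T T_{res})_0 \to T_{res}$.
\end{proof}

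A morphism is \emph{smooth} (resp., \emph{\'etale}) if it is l.f.p.\ and has the lifting
(resp., unique lifting) property for surjections of superrings with nilpotent kernel. We recall
the Jacobian criterion.

\begin{lemma}\label{jacobi}
Let $B = Q/I$, where $Q$ is a polynomial $A$-superalgebra in finitely many even and odd variables
and $I$ is finitely generated. For a point $w$ of $\SSp B$, the following are equivalent:
\begin{itemize}
\item[(1)] $\SSp B$ is smooth over $A$ near $w$;
\item[(2)] the $A$-superalgebra map $Q_w/I_w^2 \to B_w$ has a section;
\item[(3)] $d : I \otimes_Q \kappa(w) \to \Omega_{Q/A} \otimes_Q \kappa(w)$ is injective.
\end{itemize}
In this case, homogeneous elements $u_i \in B$ whose differentials form a basis of
$\Omega_{B/A} \otimes \kappa(w)$ define a morphism $\SSp B \to \bA^{m|n}_A$ which is \'etale near $w$.
\end{lemma}

\begin{proof}
(1) $\Rightarrow$ (2) holds by definition. A section as in (2) yields a derivation into
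$I_w/I_w^2$ which is the identity on $I_w/I_w^2$, whence (3). Assume (3). By Nakayama's Lemma, $I$ is
generated near $w$ by elements whose differentials are part of a basis of $\Omega_{Q/A}$. The first
order Taylor formula then allows us to correct any lifting of the variables, modulo a square-zero
ideal, to a solution of these equations. This gives (1). For the last assertion, present $B$ over
$\bA^{m|n}_A$ by adding to $I$ one equation for each $u_i$. This presentation satisfies (3), and
the relative differentials vanish near $w$.
\end{proof}

By (3), the smooth locus and the \'etale locus of an l.f.p.\ morphism, which are open,
commute with flat base change.

\begin{lemma}\label{etale}
For a superscheme $T$, the functors $E \mapsto T \times_{T_0} E$ and $U \mapsto U_{res}$ are equivalences
$$\{\text{\'etale over } T_0\} \longrightarrow \{\text{\'etale over } T\}
\longrightarrow \{\text{\'etale over } T_{res}\},$$
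where the outer categories consist of schemes. Hence, if $U \to T$ is \'etale, then
$U_0 \to T_0$ is \'etale and $U = T \times_{T_0} U_0$. In particular, $U$ is flat over $T$, and it
is purely even if $T$ is.
\end{lemma}

\begin{proof}
The composite is an equivalence by \cite[18.1.2]{ega}, so it suffices to show that the second functor
is fully faithful. Let $U$ be \'etale over $T$, and let $\SSp C \to T$ be given. The ring $\overline{C}$
is a filtered direct limit of quotients of $C$ by nilpotent superideals. Since $U$ is l.f.p.\ and has
unique liftings, $\Hom_T(\SSp C, U) = \Hom_T(\Spec \overline{C}, U)$. Full faithfulness follows by gluing.
\end{proof}

\begin{lemma}\label{etaledescent}
Let $T' \to T$ be an fppf covering of affine superschemes, and let $F$ be a sheaf over $T$.
If $F \times_T T'$ is a superscheme, \'etale and separated over $T'$, then $F$ is a superscheme,
\'etale over $T$.
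\end{lemma}

\begin{proof}
By Lemma \ref{evenpart}, $T'' = (T' \times_T T_{res})_0$ is an ordinary fppf covering of $T_{res}$.
The fiber powers of $T''$ over $T_{res}$ are thickenings of the schemes
$(T' \times_T \dots \times_T T')_{res}$, compatibly with the projections. By Lemma \ref{etale} and
\cite[18.1.2]{ega}, descent data on \'etale objects for $T' \to T$ are therefore the same as those for
$T'' \to T_{res}$. Separatedness is a topological condition, so it is preserved. Now fppf descent is
effective for separated, locally quasi-finite morphisms of schemes \cite[Tag 02W8]{st}. Hence some
\'etale $T$-superscheme has the same descent datum as $F$, and it is isomorphic to $F$ because both are sheaves.
\end{proof}

\section{Algebraic superspaces}\label{sec-spaces}

An \emph{algebraic superspace} is a sheaf $Y$ which has an \emph{\'etale covering} $U \to Y$.
This means that $U$ is a superscheme, and that $U \times_Y T$ is a superscheme, \'etale and
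surjective over $T$, for every affine $T \to Y$. Fiber products of algebraic superspaces are
algebraic superspaces. Points, open subspaces, and flat, l.f.p., smooth or \'etale morphisms are
defined by means of \'etale coverings, in the usual way; see \cite{bh}.

The next proof uses the bosonic quotient of Codogni and Viviani \cite{cv}.

\begin{prop}\label{criterion}
If $Y$ is an algebraic superspace, then $Y_{res}$ is an algebraic space. Moreover, $Y$ is a superscheme
(resp., an affine superscheme) if and only if $Y_{res}$ is a scheme (resp., an affine scheme).
\end{prop}

\begin{proof}
Let $U \to Y$ be an \'etale covering, and set $R = U \times_Y U$. By Lemma \ref{etale} we have
\begin{equation}\label{cart}
R = U \times_{U_0} R_0 \quad \text{for each of the two projections,}
\end{equation}
and $(R \times_U R)_0 = R_0 \times_{U_0} R_0$. So $R_0 \rightrightarrows U_0$ is an \'etale groupoid.
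The morphism $R_0 \to U_0 \times U_0$ is unramified. It is injective on points with values in fields,
since these are the same for $R_0$ as for $R$. Hence it is a monomorphism \cite[17.2.6]{ega}, and
$Y_0 = U_0/R_0$ is an algebraic space.

\'Etale coverings of ordinary rings are purely even, so $Y_{res} = U_{res}/R_{res}$.
By \eqref{cart}, both pre-images of $U_{res}$ in $R_0$ equal $R_{res}$. Thus $Y_{res}$ is an algebraic
space and $Y_{res} \to Y_0$ is a thickening.

Suppose that $Y_{res}$ is a scheme (resp., affine). An algebraic space whose reduction is a scheme
(resp., affine) is itself a scheme (resp., affine), by \cite[Corollary 8.2]{ry}. This applies to $Y_0$.
By \eqref{cart}, $\cO_U$ descends to a quasi-coherent superalgebra $\mathcal{A}$ on $Y_0$ with
$\mathcal{A}_0 = \cO_{Y_0}$. It defines a superscheme $Y'$, affine if $Y_0$ is, such that
$U = Y' \times_{Y_0} U_0$ and $R = U \times_{Y'} U$. Therefore $Y = Y'$. The converse is clear.
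\end{proof}

Let $Z \to T$ be a morphism of affine superschemes such that $\cO(Z)$ is a free $\cO(T)$-supermodule
of finite rank. For a sheaf $P$ over $Z$, the \emph{Weil restriction} $\Res_{Z/T} P$ is the sheaf
$T' \mapsto \Hom_Z(Z \times_T T', P)$ over $T$.

\begin{lemma}\label{weil}
Let $P$ be an algebraic superspace over $Z$, and let $U \to P$ be an \'etale covering by a disjoint
union of affine superschemes. Then $\Res_{Z/T} U \to \Res_{Z/T} P$ is an \'etale covering.
Thus $\Res_{Z/T} P$ is an algebraic superspace. It is affine if $P$ is, and it is l.f.p.\ over $T$
if $P$ is l.f.p.\ over $Z$.
\end{lemma}

\begin{proof}
If $P$ is affine, expand generators and relations of $\cO(P)$ in a homogeneous basis of $\cO(Z)$.
This shows that $\Res P$ is affine, and finitely presented if $P$ is. Since $Z \to T$ is universally
closed, $\Res$ preserves open immersions. So if $P$ is a superscheme in which every finite set lies
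in an affine open subset, then $\Res P$ is a superscheme, covered by the restrictions of these subsets.
This applies to $U$.

Let $T' \to \Res P$ be a morphism with $T'$ affine, and set $Z' = Z \times_T T'$. The fiber of
$\Res U \to \Res P$ over $T'$ is $\Res_{Z'/T'} E$, where $E = U \times_P Z'$. This $E$ is \'etale and
surjective over $Z'$, and it is separated since $E \to U \times Z'$ is a monomorphism. By Zariski's
Main Theorem, quasi-compact open subschemes of $E_0$ are quasi-affine. So finite subsets of $E$ lie in
affine open subsets, and $\Res E$ is an l.f.p.\ superscheme over $T'$. It inherits unique lifting from $E$,
and so it is \'etale. It is surjective, because $E$ has a section over each geometric fiber of $Z' \to T'$,
by Lemma \ref{etale}.
\end{proof}

\section{Finite quasi-sections}\label{sec-quasi}

For $a \geq 1$ and $b \geq 0$, let $M_{a|b}(A)$ be the set of $A$-superalgebra structures on the free
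supermodule $A^{a|b}$. The structure constants show that $M_{a|b}$ is affine and finitely presented
over $\mathbb{Z}$. Let $M$ be the disjoint union of the $M_{a|b}$, and let $Z \to M$ be the spectrum of
the universal superalgebra. For $\mu \in M(T)$, the pull-back $Z_\mu \to T$ is an fppf covering.

Let $T$ be a disjoint union of affine superschemes, and let $P$ be an algebraic superspace, l.f.p.\
over $T$. Define a sheaf $W(P/T)$ over $T$ by
$$W(P/T)(T') = \{ (\mu, z) \mid \mu \in M(T'),\ z \in \Hom_T(Z_\mu, P) \}.$$
By Lemma \ref{weil}, applied over $M \times T$, it is an algebraic superspace, l.f.p.\ over $T$.

\begin{prop}\label{quasi}
If $P \to T$ is flat, l.f.p.\ and surjective, then the smooth locus of $W(P/T) \to T$ maps onto $T$.
\end{prop}

\begin{proof}
The smooth locus commutes with flat base change. By \cite[Tag 03C3]{st}, applied to the even component of a
local ring of $T$, we may therefore suppose that $T = \SSp A$, where $A$ is local with algebraically
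closed residue field $k$. We have to find a smooth point over the closed point. By Lemma \ref{weil} we
may replace $P$ by an affine $\SSp B$ which is flat and finitely presented over $A$, with $B_k \neq 0$.
Here and below, $B_C = B \otimes_A C$. Write $W = W(P/T)$.

\emph{Step 1: the choice of a point.}
By Noether normalization, $B_k$ is finite over a polynomial subring $k[f_1, \dots, f_d]$ of $(B_k)_0$.
It is free of positive rank over a dense open subset of $\bA^d_k$. After adding constants to the
$f_i$, we may suppose that this subset contains the origin. Then $B_k/(f)$ is non-zero and
finite-dimensional. At each of its points $p$, flatness over $k[f]$ shows that the relations among
the $f_i$ in $(B_k)_p$ are generated by the Koszul relations. The map $B_k \to B_k/(f)$, with a
homogeneous basis of the target, defines $w \in W(k)$.

We will show that $W$ is smooth at $w$. Let $C'$ be a local $A$-superalgebra with residue field $k$,
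let $\fn \subset C'$ be a superideal with $\fn^2 = 0$, and set $C = C'/\fn$. By Lemma \ref{jacobi}(2),
it suffices to lift to $C'$ any point of $W(C)$ which reduces to $w$. Such a point is a $C$-superalgebra map
$B_C \to E$, where $E$ is a finite free $C$-superalgebra with a given basis.

\emph{Step 2: equations for $E$.}
The map $B_C \to E$ is surjective by Nakayama's Lemma. Let $J$ be its kernel. Since $B_C$ and $E$ are
flat over $C$, so is $J$, and $J \otimes_C k = (f)$.

We claim that $J$ is a finitely presented $B_C$-module. Write $B_C = Q/\mathfrak{b}$, with $Q$
polynomial over $C$ in finitely many variables and $\mathfrak{b}$ finitely generated. The free
superalgebra $E$ and the surjection $Q \to E$ are defined over a finitely generated, hence Noetherian,
subring of $C$. The kernel of this surjection commutes with base extension, because $E$ is free.
So the kernel is a finitely presented $Q$-module. As $J$ is its quotient by $\mathfrak{b}$, the claim follows.

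Choose even $F_1, \dots, F_d \in B_{C'}$ which lift the $f_i$ and whose images in $B_C$ lie in $J$.
For $p$ as above, set $D' = (B_{C'})_p$ and $D = D'/\fn D'$. By Nakayama's Lemma the $F_i$ generate
$J_p$, so we have an exact sequence
$$0 \to N \to D^d \to J_p \to 0.$$
Here $N$ is finitely generated, by the claim. The sequence remains exact after $\otimes_C\, k$, because
$J_p$ is flat over $C$. By Step 1 and Nakayama's Lemma, $N$ is generated by the Koszul relations.
We deduce that
\begin{equation}\label{koszul}
\fn D' \cap (F) = \fn \cdot (F) \quad \text{in } D'.
\end{equation}
Indeed, if $\sum a_i F_i \in \fn D'$, then $(a_i)$ reduces to an element of $N$. Subtracting a
combination of Koszul relations does not change the sum, and it moves every $a_i$ into $\fn D'$.

\emph{Step 3: the lifting.}
The points $p$ are exactly the closed points of $\SSp E$. The support of $J/(F)$ is closed and
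contains none of them, so it does not meet $\SSp E$. Hence $\SSp E$ is open and closed in
$\SSp B_C/(F)$. Let $\SSp E'$ be the corresponding open and closed part of $\SSp B_{C'}/(F)$.
Then $E'/\fn E' = E$, and the localizations of $E'$ at its maximal superideals are the rings $D'/(F)$.
Since $D'$ is flat over $C'$, we have $\fn \otimes_{C'} D'/(F) = \fn D'/\fn (F)$. Thus
\eqref{koszul} says that
$$0 \to \fn \otimes_C E \to E' \to E \to 0$$
is exact. By the Five Lemma, any homogeneous lifting of the basis of $E$ is a basis of $E'$ over $C'$.
With this basis, $B_{C'} \to E'$ is the required point of $W(C')$.
\end{proof}

\section{Flat groupoids}\label{sec-artin}

We prove Theorem \ref{artin}. Let $\pi : X \to \cY = [X/R]$ be the quotient morphism, so that
$R = X \times_{\cY} X$. Restricting the groupoid to an \'etale covering does not change $\cY$.
So we suppose that $X$ is a disjoint union of affine superschemes. Given $V \to \cY$, we write
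$V_X = V \times_{\cY} X$.

\begin{lemma}\label{locus}
Let $V$ be an algebraic superspace with a morphism to $\cY \times \bA^{m|n}$, where $m, n \geq 0$.
Suppose that $V_X$ is an algebraic superspace, l.f.p.\ over $X$. Then the smooth (resp., \'etale) locus of
$V_X \to X \times \bA^{m|n}$ equals $V'_X$ for an open subspace $V' \subseteq V$.
\end{lemma}

\begin{proof}
The morphism $V_X \times_V V_X = V \times_{\cY} R \to R \times \bA^{m|n}$ is the base change of the given
one along $s$, and also along $t$. As $s$ and $t$ are flat, the two pre-images of the locus in
$V_X \times_V V_X$ coincide. Since $V_X \to V$ is an epimorphism of sheaves, the locus is the pre-image of
a subsheaf $V'$ of $V$. The inclusion $V' \subseteq V$ is fppf locally an open immersion. It is
therefore an open immersion, because fppf coverings are open maps.
\end{proof}

\begin{prop}\label{smoothcover}
There are a disjoint union $V$ of affine superschemes and a morphism $V \to \cY$ such that $V_X$ is an
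algebraic superspace, smooth and surjective over $X$.
\end{prop}

\begin{proof}
Let $\cV(T)$ be the groupoid of quadruples
$$(\mu, y, x, \varphi), \qquad \mu \in M(T),\ \ y \in \cY(T),\ \ x \in X(Z_\mu),\ \
\varphi : y|_{Z_\mu} \overset{\simeq}{\longrightarrow} \pi(x).$$
Since $\cY$ is a stack and $Z_\mu \to T$ is a covering, giving $(y, \varphi)$ amounts to giving a
descent datum on $\pi(x)$. So $\cV(T)$ is equivalent to the set of triples $(\mu, x, \rho)$, where
$\rho \in R(Z_\mu \times_T Z_\mu)$ is an arrow between the two pull-backs of $x$ which satisfies the
cocycle condition. This exhibits $\cV$ as a finite limit of Weil restrictions of $X$ and $R$ along the
first three fiber powers of $Z$ over $M$. By Lemma \ref{weil}, $\cV$ is an algebraic superspace.

Map $\cV$ to $\cY$ by $y$. If $y = \pi(x')$ with $x' \in X(T)$, then a pair $(x, \varphi)$ is a
morphism $Z_\mu \to R$ with source $x'$. Hence $\cV_X = W(R/X)$, formed with respect to $s$.
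The morphism $s$ is flat, l.f.p.\ and surjective. By Proposition \ref{quasi} and Lemma \ref{locus},
there is an open $\cV' \subseteq \cV$ such that $\cV'_X$ is smooth and surjective over $X$.
Take for $V$ an \'etale covering of $\cV'$ by a disjoint union of affine superschemes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{artin}, Part 1]
Now $\cY = Y$ is a sheaf. Take $V$ as in Proposition \ref{smoothcover}. Let $x \in X(k)$ be a geometric
point, choose $w \in V_X(k)$ above it, and replace $V$ by the affine piece below $w$.

Since $V_X \to V \times X$ is a monomorphism, $\Omega_{V_X/X}$ is generated by differentials of
functions on $V$. By Lemma \ref{jacobi}, some of these functions define $V \to \bA^{m|n}$ such that
$V_X \to X \times \bA^{m|n}$ is \'etale at $w$. By Lemma \ref{locus}, it becomes \'etale everywhere
after we shrink $V$. The fiber over $x$ then has a non-empty open image in $\bA^{m|n}_k$. Roots of
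unity are Zariski dense in $k$. So this image contains a point whose even coordinates are $l$-th roots
of unity, for some $l$ invertible in $k$. Set
$$L = \Spec \mathbb{Z}[1/l][z_1, \dots, z_m]/(z_1^l - 1, \dots, z_m^l - 1), \qquad
U = V \times_{\bA^{m|n}} L.$$
Then $U$ is a separated superscheme, and $U_X$ is \'etale over $X \times L$, hence over $X$.
The image of $U_X$ contains $x$. Letting $x$ vary and taking a disjoint union, we obtain a separated
superscheme $U$ over $Y$ such that $U_X$ is an algebraic superspace, \'etale and surjective over $X$.

Let $T \to Y$ be a morphism with $T$ affine. Choose an affine fppf covering $T' \to T$ over which it
lifts to $X$. Then $F' = U \times_Y T' = U_X \times_X T'$ is an algebraic superspace, \'etale and
surjective over $T'$. Since $F' \to U \times T'$ is a monomorphism, $F'_{res}$ is separated. An algebraic
space which is separated and locally quasi-finite over a scheme is a scheme \cite[Tag 03XX]{st}.
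So $F'$ is a superscheme, by Proposition \ref{criterion}. By Lemma \ref{etaledescent}, $U \times_Y T$ is
a superscheme, \'etale and surjective over $T$. Thus $U \to Y$ is an \'etale covering.
The last assertion is Proposition \ref{criterion}.
\end{proof}

\begin{corollary}\label{fppflocal}
Let $T' \to T$ be an fppf covering of affine superschemes, and let $F$ be a sheaf over $T$.
If $F \times_T T'$ is an algebraic superspace, then so is $F$.
\end{corollary}

\begin{proof}
$F$ is the quotient of $F \times_T T'$ by the flat l.f.p.\ equivalence relation
$F \times_T T' \times_T T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{artin}, Part 2]
Over an affine superscheme, the diagonal of $\cY$ is fppf locally a base change of $R \to X \times X$.
Likewise, the morphism $V \to \cY$ of Proposition \ref{smoothcover} is fppf locally a base change of
$V_X \to X$. By Corollary \ref{fppflocal}, both are representable by algebraic superspaces.
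The second is smooth and surjective, since these properties are fppf local on the target.
\end{proof}

\section{The even part of a torsor}\label{sec-even}

Let $K$ be a field. The superalgebra $A \subset K[t, t^{-1}] \otimes \wedge(\theta_1, \theta_2)$ with
$K[t]$-basis $1$, $\theta_1$, $\theta_2$, $t^{-1}\theta_1\theta_2$ is flat over $K[t]$, but
$\overline{A} \simeq K[t] \oplus K[t]/(t)$ is not. We show that nothing like this happens for groups.
The flatness of the even part is an assumption in \cite{ms}; for flat l.f.p.\ groups it turns out to be
automatic.

In characteristic $\neq 2$ the next lemma is known, by \cite[Theorem 4.5]{ma} and \cite{mz2}.
We give a proof which is valid in all characteristics. It uses the ordered product of odd points
familiar from \cite{ga} and \cite{mz2}.

\begin{lemma}\label{split}
Let $H$ be a group superscheme locally of finite type over a field $k$. Then
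$H \simeq H_{res} \times \bA^{0|n}$ as a $k$-superscheme, for some $n$.
\end{lemma}

\begin{proof}
Let $\cJ \subset \cO_H$ be the ideal generated by the odd functions. It is nilpotent on each affine open
subset. Let $B$ be an ordinary $k$-algebra, let $g \in H(B)$, and let $B \oplus N$ be the square-zero
extension by a $B$-module $N$ placed in odd degree. The liftings of $g$ to $H(B \oplus N)$ correspond
to the elements of $\Hom_B(g^*(\cJ/\cJ^2), N)$. Left multiplication by $g$ takes the liftings of the
unit $e$ bijectively to the liftings of $g$, naturally in $N$. It therefore induces an isomorphism
\begin{equation}\label{translate}
g^*(\cJ/\cJ^2) \overset{\simeq}{\longrightarrow} B \otimes_k e^*(\cJ/\cJ^2).
\end{equation}

A basis of the dual of $e^*(\cJ/\cJ^2)$ gives morphisms $e_1, \dots, e_n : \bA^{0|1}_k \to H$. Define
$$\phi : H_{res} \times \bA^{0|n} \to H, \qquad \phi(g, \xi) = g\, e_1(\xi_1) \cdots e_n(\xi_n).$$
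This is the identity on $H_{res}$. The map it induces on $\cJ/\cJ^2$ is \eqref{translate}, with $g$ the
inclusion of an affine open subscheme of $H_{res}$. So the composite
$$\wedge(\cJ/\cJ^2) \longrightarrow \mathrm{gr}_{\cJ}\, \cO_H
\overset{\mathrm{gr}\, \phi^*}{\longrightarrow} \cO_{H_{res}} \otimes \wedge(\xi_1, \dots, \xi_n)$$
is bijective. The first arrow is surjective. Hence $\mathrm{gr}\, \phi^*$ is bijective, and so is $\phi^*$.
\end{proof}

\begin{lemma}\label{flatres}
Let $U$ be a flat l.f.p.\ superscheme over an ordinary ring $B$. Suppose that each geometric fiber is the
product of a scheme with some $\bA^{0|n}$. Then $U_{res}$ is flat over $B$.
\end{lemma}

\begin{proof}
Let $A = \cO_{U,p}$, and let $\theta_1, \dots, \theta_n$ be a minimal system of generators of the
$A_0$-module $A_1$. Set $A^{(i)} = A/(\theta_1, \dots, \theta_i)$, so that $A^{(0)} = A$ and
$A^{(n)} = \overline{A}$. Multiplication by $\theta_i$ defines an $A_0$-linear map
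$$u_i : A^{(i)} \to A^{(i-1)}$$
with cokernel $A^{(i)}$.

Let $\kappa$ be the residue field of $B$ below $p$, and let $A'$ be the local ring of the geometric fiber
at a point above $p$. By assumption, $A'$ is the tensor product of $\overline{A'}$ with an exterior algebra.
The $\theta_i$ form a minimal system of generators of $A'_1$, so they can be taken as the odd variables:
$A' = \overline{A'} \otimes \wedge(\theta_1, \dots, \theta_n)$. Hence $u_i$ becomes injective over $A'$.
Since $A \otimes_B \kappa \to A'$ is faithfully flat, $u_i \otimes_B \kappa$ is injective.

We now apply \cite[11.3.7]{ega}. It says that, on an l.f.p.\ $B$-scheme, a map of finitely presented
modules has $B$-flat cokernel at a point if its target is $B$-flat there and the map is injective on the
fiber there. By Lemma \ref{evenpart} this applies to $u_i$ on $U_0$. By induction on $i$, every
$A^{(i)}$ is flat over $B$.
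\end{proof}

\begin{prop}\label{torsor}
Let $H$ be a flat l.f.p.\ group superscheme over an ordinary ring $B$. Then $H_{res}$ is flat over $B$.
Moreover, every sheaf $P$ which is an $H$-torsor over $B$ has a point in a purely even fppf covering of $B$.
\end{prop}

\begin{proof}
The first claim follows from Lemmas \ref{split} and \ref{flatres}. By Corollary \ref{fppflocal}, $P$ is an
algebraic superspace, and it is flat, l.f.p.\ and surjective over $B$. Let $U \to P$ be an \'etale covering.
A geometric fiber $P_k$ has a $k$-point, so $P_k \simeq H_k \simeq (H_k)_{res} \times \bA^{0|n}$.
By Lemma \ref{etale}, $U_k \simeq (U_k)_{res} \times \bA^{0|n}$. Lemma \ref{flatres} shows that $U_{res}$ is
flat over $B$; it is also l.f.p.\ and surjective. The disjoint union of finitely many of its affine open
subschemes is a covering as required.
\end{proof}

\section{Proof of the main theorem}\label{sec-main}

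\begin{proof}[Proof of Theorem \ref{main}]
The flatness of $H_{res}$ is Proposition \ref{torsor}, applied to $H \times_S S_{res}$. Since the action is
free, $X \times_S H \rightrightarrows X$ is a flat l.f.p.\ equivalence relation. By Theorem \ref{artin},
$Y = X \q H$ is an algebraic superspace.

Let $B$ be an ordinary ring, and let $y \in Y(B)$. The fiber of $X \to Y$ over $y$ is a torsor under
$H \times_S \Spec B$. By Proposition \ref{torsor}, $y$ lifts to $X$ over a purely even fppf covering of $B$.
Thus $X_{res} \to Y_{res}$ is an epimorphism of sheaves on ordinary rings. Restricting the equality
$X \times_Y X = X \times_S H$, we get
$$X_{res} \times_{Y_{res}} X_{res} = X_{res} \times_{S_{res}} H_{res}.$$
Hence $Y_{res} = X_{res} \q H_{res}$. This proves Part 1, and Part 2 follows from
Proposition \ref{criterion}.
\end{proof}

\begin{prop}\label{properties}
In the situation of Theorem \ref{main}, suppose that $Y = X \q H$ is a superscheme.

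1. $X \to Y$ is faithfully flat and l.f.p. It is affine if $H \to S$ is.

2. If $X$ is (locally) Noetherian, then so is $Y$.

3. If $S$ is locally Noetherian and $X$ is locally of finite type over $S$, then so is $Y$.
\end{prop}

\begin{proof}
Part 1 holds because $X \to Y$ is fppf locally a base change of $H \to S$.

Let $\SSp C \subseteq Y$ be open, lying over an affine open $\SSp A \subseteq S$. If $X$ is locally
Noetherian, then finitely many affine open subsets of $X$ give a Noetherian superalgebra which is
faithfully flat over $C$. So $C$ is Noetherian. Also, $Y$ is quasi-compact if $X$ is. This proves Part 2.

For Part 3, note that $X_{res} \to Y_{res}$ is an $H_{res}$-torsor, hence an fppf covering. By
\cite[17.7.5]{ega}, $\overline{C}$ is finitely generated over $\overline{A}$. By Part 2, the ideal $CC_1$
is generated by finitely many odd elements, and so it is nilpotent. These elements, together with liftings of
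generators of $\overline{C}$, generate $C$ over $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dimone}]
Anantharaman \cite[Th\'eor\`eme 4.C]{an} proved that, over a locally Noetherian scheme of dimension $\leq 1$,
the quotient sheaf of a group scheme locally of finite type by a closed flat subgroup is a scheme.
By Part 1 of Theorem \ref{main}, $H_{res}$ is flat, so this applies to $G_{res} \q H_{res}$.
Now use Part 2 of Theorem \ref{main} and Proposition \ref{properties}.
\end{proof}

\section{Necessity of the hypotheses}\label{sec-examples}

Throughout this section $K$ is a field. We begin with flatness.

\begin{example}
Let $S = \Spec K[t]$, let $G$ be the additive group $\bA^{0|1}_S$, and let $H$ be the kernel of
multiplication by $t$. Then $H$ is finitely presented, and $G_{res} \q H_{res} = S$. The sheaf
$F = G \q H$ is given by $F(A) = tA_1$, and $F_{res} = S$. If $F$ were an algebraic superspace, it would be
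affine by Proposition \ref{criterion}, and so it would preserve equalizers. Take
$A = K[t] \otimes \wedge(\theta)$ and the two maps $A \to A/tA$ which send $\theta$ to $\theta$ and to $0$.
Their equalizer is $A' = K[t] \oplus K[t]\, t\theta$. The element $t\theta \in F(A)$ has image $0$ under
both maps, but it does not lie in $F(A') = K[t]\, t^2\theta$. Hence $F$ is not an algebraic superspace.
\end{example}

For groups of infinite type the appropriate quotient is the dur sheaf $X \qq H$, which is formed with respect
to all faithfully flat coverings; see \cite[Section 3]{mz1}. If $X \q H$ is a superscheme, then it equals
$X \qq H$. The next result shows that Theorem \ref{main}, and also the affinity criterion
\cite[Corollary 8.15]{mz1}, fail for such groups.

\begin{prop}\label{infinite}
Suppose $\operatorname{char} K = 0$. There are an affine supergroup $G$ over $K$ and a closed supersubgroup $H$
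such that $G_{res} \qq H_{res}$ is an affine scheme, but $G \qq H$ is not a superscheme.
\end{prop}

\begin{proof}
\emph{Step 1: a property of $SL(2|1)$.}
Let $\Sigma_i$ be the product of $2^{i-1}$ copies of $SL(2|1)$. Then $(\Sigma_i)_{res}$ is a product of copies
of $GL_2$, and its diagonal torus $D_i$ has rank $2^i$. Let $\lambda_i$ be the cocharacter of $D_i$ which is
$\operatorname{diag}(t, t^{-1}, 1)$ in every factor, and set $h_i = d\lambda_i(1)$. Weights will refer to
$\lambda_i$. We claim:
\begin{itemize}
\item[$(*)$] if a vector in a $\Sigma_i$-supermodule is killed by $h_i$ and by the elements of positive weight in
$\Lie \Sigma_i$, then it is killed by $\Lie \Sigma_i$.
\end{itemize}
Indeed, the vector is a sum of highest weight vectors for the product of the copies of $\mathfrak{sl}_2$.
Their highest weights are zero, since $h_i$ kills the vector. So its annihilator contains all these copies.
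The odd elements of positive weight generate the odd part as a module over them, and the odd part generates
$\Lie \Sigma_i$.

\emph{Step 2: the construction.}
We define inductively $G_i = \Sigma_i \ltimes N_i$ with $N_i$ unipotent algebraic, starting from $N_1 = 1$.
Given $G_i$, let $P_i = D_i \ltimes U_i \subset G_i$. Here $U_i$ is the unipotent supersubgroup whose Lie
superalgebra is the sum of the positive weight spaces in $\Lie \Sigma_i$ and the non-negative weight spaces
in $\Lie N_i$. The $2^i$ determinants give a surjection $\delta : (\Sigma_{i+1})_{res} \to D_i$, through which
$(\Sigma_{i+1})_{res}$ acts on $\Lie U_i$. Consider the induced $\Sigma_{i+1}$-supermodule
$$(K[\Sigma_{i+1}] \otimes \Lie U_i)^{(\Sigma_{i+1})_{res}}.$$
It is finite-dimensional, and it is a nilpotent Lie superalgebra under the pointwise bracket. Let $N_{i+1}$ be
the unipotent supergroup which it defines by the Campbell--Hausdorff formula.

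The map $\delta$ and evaluation at the unit give a surjective homomorphism
$$\varepsilon : (\Sigma_{i+1})_{res} \ltimes N_{i+1} \to P_i$$
which kills $\lambda_{i+1}$. Its source contains $(G_{i+1})_{res}$. It also contains the centralizer $L$ of
$\lambda_{i+1}$ in $P_{i+1}$, and $\varepsilon|_L$ is still surjective, because $\varepsilon$ kills all elements of
non-zero weight. Let $\alpha : P_{i+1} \to L \to P_i$ be the projection onto $L$ followed by $\varepsilon$.
Then $\alpha$ is surjective, it maps $D_{i+1}$ onto $D_i$, it kills $\lambda_{i+1}$, and it agrees with
$\varepsilon$ on $(P_{i+1})_{res}$. Set
$$G = \prod_i G_i, \qquad H = \varprojlim P_i \subset G.$$

\emph{Step 3: the even quotient is affine.}
Let $G^{(n)} = G_1 \times \dots \times G_n$. The image $H^{(n)}$ of $H$ in $G^{(n)}$ is isomorphic to $P_n$;
let $\iota : P_n \to H^{(n)}$ be this isomorphism. Set $Y_n = G^{(n)} \q H^{(n)}$, and let $Y$ be the dur sheaf
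$\varprojlim Y_n$. We have $G \times_Y G = G \times H$. The fiber of $G \to Y$ over an $A$-point is represented by
a direct limit of faithfully flat $A$-superalgebras, which is faithfully flat. Hence $Y = G \qq H$.
The same argument and Theorem \ref{main} give $Y_{res} = G_{res} \qq H_{res}$.

The morphism
$$G^{(n)}_{res} \times (G_{n+1})_{res} \to G^{(n)}_{res}, \qquad (g, g') \mapsto g \cdot \iota(\varepsilon(g'))^{-1},$$
is invariant under $H^{(n+1)}_{res}$. So $(Y_{n+1})_{res} \to (Y_n)_{res}$ factors through the affine scheme
$G^{(n)}_{res}$. Thus $Y_{res}$ is a projective limit of affine schemes, and it is affine.

\emph{Step 4: $Y$ is not a superscheme.}
Let $f \in K[G]$ be homogeneous and $H$-invariant. It lies in some $K[G^{(n)}]$. Its annihilator
$\mathfrak{s} \subseteq \bigoplus_{j \leq n} \Lie G_j$ is a Lie supersubalgebra which contains $\Lie H^{(n)}$.
We show by descending induction on $i$ that $\Lie \Sigma_i \subseteq \mathfrak{s}$. Suppose that this holds for all
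$j$ with $i < j \leq n$. There is an element of $\Lie H^{(n)}$ whose $j$-th component is $0$ for $j < i$, is $h_i$
for $j = i$, and lies in $\Lie D_j$ for $j > i$. Hence $h_i \in \mathfrak{s}$. Any $v \in \Lie \Sigma_i$ of positive
weight is the $i$-th component of some $\tilde{v} \in \Lie H^{(n)}$, and $[h_i, \tilde{v}]$ is a non-zero multiple
of $v$. So $v \in \mathfrak{s}$, and $(*)$ completes the induction.

Thus every $H$-invariant function is constant on $\Sigma_1 \subset G$. If $Y$ were a superscheme, it would be
affine, by Step 3 and Proposition \ref{criterion}. Then $\Sigma_1$ would map to the base point of $Y$, which
means $\Sigma_1 \subseteq H$. This is false, since $P_1 \neq \Sigma_1$.
\end{proof}

We do not know whether such a pair $H \subseteq G$ exists in positive characteristic. For free actions,
finiteness is needed in every characteristic, even when $H_{res}$ is trivial.

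\begin{example}
Let $H = \prod_{i \geq 1} \bA^{0|1}_K$, with coordinates $h_i$, under addition. Let $N$ be the $K$-superalgebra with
even basis $1, m, y, z$ and odd basis $x, u$, in which
$$my = ym = z, \qquad xu = -ux = z,$$
and all other products of two basis elements different from $1$ vanish. Let $X = \SSp A$, where
$A = \bigotimes_{i \geq 1} (N_i \otimes \wedge(b_i))$ and the $N_i$ are copies of $N$. Let $H$ fix $m_i, u_i, z_i$
and act by
$$x_i' = x_i + m_i h_{i+1}, \qquad y_i' = y_i - u_i h_{i+1}, \qquad b_i' = b_i + h_i + z_i h_{i+1}.$$
These formulas respect the relations. The action is free, since $h_i = (b_i' - b_i) - y_i(x_i' - x_i)$.
The even quotient is the affine scheme $X_{res}$.

Suppose that $X \qq H$ is a superscheme. Like $X$, it has one point, so it is affine, and $X$ is a faithfully flat
$H$-torsor over it. By exactness of the Amitsur complex, the cocycle $h_1$ is a coboundary: there is $f \in A$ with
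$f' - f = h_1$. For each $i$, the action respects the grading in which $x_i, m_i$ have degree $1$, $y_i, u_i$ have
degree $-1$, and the other generators have degree $0$. Taking the component of degree zero for all these gradings,
we may suppose that $f$ is a polynomial in the $b_i$ with coefficients in $K[z_1, z_2, \dots]/(z_1^2, z_2^2, \dots)$.
Let $\sum c_i b_i$ be its linear part. Setting all $b_i = 0$ in $f' - f = h_1$, and comparing the terms linear in
$h$, we get
$$\sum_i c_i (h_i + z_i h_{i+1}) = h_1.$$
Hence $c_{n+1} = (-1)^n z_1 \cdots z_n \neq 0$ for all $n$. This is impossible, since $f$ involves only finitely
many $b_i$.
\end{example}

\end{document}
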